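# Outliers of non-Hermitian band matrices: optimal sparsity and optimal rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han located the outliers of bounded-rank perturbations of non-Hermitian band and elliptic matrices. For Gaussian entries he needs degree $d\gg(\log N)^3$, and the error is $(\log\log N)^{-3/4}$. We prove the theorem for $d\ge C\log N$, which is the optimal order. The result holds at the corresponding threshold for Gaussian matrices with dependent entries. We also obtain the optimal rate, which is $d^{-1/2}$ for normal perturbations of bounded rank, allow ranks up to a small multiple of $d$, and compute the overlaps of the outlier eigenvectors.

## 1. Introduction

Let $X$ be a centered $N\times N$ random matrix, $N\ge2$, and put
$$v(X)^2=\sup_{\|M\|_{\rm HS}\le1}\mathbb E|\operatorname{Tr}MX|^2 .$$
For $\rho\in\mathbb C$ with $|\rho|\le1$, let $\mathcal E_\rho=\{x+\rho\bar x:|x|\le1\}$, and let $\mathcal E_{\rho,\varepsilon}$ be its closed $\varepsilon$-neighbourhood. The map
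$$J(w)=w+\rho/w$$
sends $\{|w|>1\}$ conformally onto $\mathbb C\setminus\mathcal E_\rho$. It is $2$-Lipschitz on $\{|w|\ge1\}$, so $\operatorname{dist}(J(w),\mathcal E_\rho)\le2(|w|-1)$ there.

### 1.1 Previous results

Let $\Theta$ be deterministic, with bounded rank and norm. Tao [T], for i.i.d. matrices, and O'Rourke and Renfrew [OR], for elliptic matrices, showed that the outliers of $X+\Theta$ approach the points $J(\theta)$. Here $\theta$ runs over the eigenvalues of $\Theta$ with $|\theta|>1$. Using [BBvH, BrvH1], Han [H1] extended this to matrices with
$$\mathbb EXX^*=\mathbb EX^*X=1,\qquad \mathbb EX^2=\rho . \tag{1}$$
This class includes band matrices on arbitrary $d$-regular graphs. The table compares his results with ours.

| | [H1] | This paper |
|---|---|---|
| Gaussian, dependent entries | $v\ll(\log N)^{-3/2}$ | $v\le c(\log N)^{-1/2}$ |
| Independent summands of norm $\le R$ | $v\le(\log N)^{-2}$, $R\ll(\log N)^{-2}$ | $v^2,R\le c/\log N$ |
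| Band, Gaussian entries | $d\gg(\log N)^3$ | $d\ge C\log N$ |
| Band, bounded entries | $d\gg(\log N)^4$ | $d\ge C\log N$ |
| Band, finite $\nu$-th moment | symmetric law, $\nu>4$, $d\gg N^{\frac2{\nu-2}}(\log N)^{\frac{4\nu}{\nu-2}}$ | $\nu\ge4$, $d\gtrsim N^{\frac2{\nu-2}}$ |
| Rank $r$ of $\Theta$ | $O(1)$ | up to $cd$ |
| Error for normal $\Theta$ | $(\log\log N)^{-3/4}$ | $\sqrt{r/d}$, with Gaussian tails |

The last two rows refer to Gaussian or bounded entries.

The threshold $d\gg\log N$ has been reached in two special situations.

* For independent entries and no perturbation, Han [H2] bounds the spectral radius at this threshold. See also [BBK].
* For Hermitian matrices with independent entries, the norm is treated in [ASTY]. Geng, He, Liu and Zou [GHLZ], following [GLZ], prove convergence of the outliers for Hermitian perturbations of fixed rank under sharp conditions.

Homogeneous sparse i.i.d. matrices with perturbations having boundedly many nonzero entries are treated in [H3]. Outlier eigenvectors of rotationally invariant ensembles are studied in [BP]. For perturbed non-Hermitian band matrices, for elliptic band matrices, and for the general model (1), the best results I know are those of [H1].

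### 1.2 Results

**Definition.** Let $0<\kappa\le1$. A centered random matrix $X$ is *$\kappa$-flat* if one of the following holds.

* **(F1)** The real and imaginary parts of its entries are jointly Gaussian, and $v(X)\le\kappa$.
* **(F2)** The pairs $(X_{xy},X_{yx})$, $x\le y$, are independent, and $|X_{xy}|\le\kappa/2$ for all $x,y$.
* **(F3)** $X$ is a finite sum of independent centered matrices $Z_i$ with $\|Z_i\|\le\kappa^2$, and $v(X)\le\kappa$.

Normalized band matrices of degree $d$ with Gaussian or bounded entries have $\kappa=O(d^{-1/2})$.

We also weaken (1). Put $\Phi(M)=\mathbb EX^*MX$ and $\Phi_*(M)=\mathbb EXMX^*$. We assume only that
$$\|\Phi^k(1)\|\le B,\qquad\|\Phi_*^k(1)\|\le B\qquad\text{for all }k\ge0. \tag{2}$$
If $\mathbb EXX^*\le1$ and $\mathbb EX^*X\le1$, then (2) holds with $B=1$. For independent entries, (2) is the "long-time control" condition of [H2]. Write
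$$\tau=\|\mathbb EX^2-\rho\|,\qquad\tau'=\|\mathbb EX^*X-1\| .$$
Both vanish under (1).

Call a deterministic matrix $\Theta$ *$(\varepsilon,\Lambda,h)$-admissible* if:

* $\|\Theta\|\le\Lambda$;
* no eigenvalue $\theta$ with $|\theta|>1$ has $J(\theta)\in\mathcal E_{\rho,3\varepsilon}\setminus\mathcal E_{\rho,\varepsilon}$;
* $\|(w-\Theta)^{-1}\|\le\Lambda\max\{1,\operatorname{dist}(w,\operatorname{sp}\Theta)^{-h}\}$ for $|w|>1$.

The first two conditions are those of [H1]. The third holds with $h=1$ if $\Theta$ is normal, or diagonalizable with bounded condition number.

For bounded rank $r$ and bounded norm, the third condition always holds with $h=r$ and bounded $\Lambda$. Indeed, let $V$ be an isometry onto the range of $\Theta$. Then
$$w(w-\Theta)^{-1}=1+V(w-V^*\Theta V)^{-1}V^*\Theta,$$
and it suffices to put the $r\times r$ matrix $V^*\Theta V$ in Schur form.

Let $\theta_1,\dots,\theta_j$ be the eigenvalues of $\Theta$ with $|\theta|>1$ and $J(\theta)\notin\mathcal E_{\rho,3\varepsilon}$. Eigenvalues are always counted with algebraic multiplicity.

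**Theorem 1 (outliers).** Given $B,\varepsilon,\Lambda,h$, there are $c,C>0$ with the following property. Let $X$ be $\kappa$-flat and satisfy (2). Let $r,t\ge1$, let $\Theta$ be $(\varepsilon,\Lambda,h)$-admissible of rank at most $r$, and assume
$$\kappa^2\log N\le c,\qquad\eta:=\kappa\sqrt{r+t}+\tau\le c .$$
Then the following hold with probability at least $1-2e^{-t}$.

1. $X$ has no eigenvalue outside $\mathcal E_{\rho,\varepsilon}$.
2. $X+\Theta$ has exactly $j$ eigenvalues $z_1,\dots,z_j$ outside $\mathcal E_{\rho,2\varepsilon}$. Each is within $C\eta^{1/h}$ of some $J(\theta_i)$. They can be labelled so that $|z_i-J(\theta_i)|\le Cj'\eta^{1/h}$, where $j'$ is the number of distinct $\theta_i$.
3. Let $P$ be the orthogonal projection onto $\operatorname{ran}\Theta+\operatorname{ran}\Theta^*$. If $x$ is a unit eigenvector for $z_i=J(w)$, $|w|>1$, then
$$|(w-\Theta)Px|\le C\eta,\qquad\big||Px|^2-(1-|w|^{-2})\big|\le C(\eta+\tau').$$

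Taking $t=2\log N$ gives almost sure statements. Under the hypotheses of the master theorems of [H1], the almost sure error is at worst $O((\log N)^{-1/(2r)})$.

Under (1), for $\Theta=\theta uu^*$ with $|u|=1$, part 3 gives
$$|\langle u,x\rangle|^2=1-|\theta|^{-2}+O(\eta)$$
for every $\rho$. Eigenvector overlaps were left open in [H1].

Theorem 1 follows from an estimate that assumes nothing further about $\mathbb EX^2$. Put
$$\Gamma=\mathbb EX^2,\qquad H(m)=1-mX+m^2\Gamma .$$
If $\Gamma=\rho$, then $H(1/w)=(J(w)-X)/w$.

**Theorem 2 (resolvent).** Let $X$ be $\kappa$-flat and satisfy (2), and let $0<\delta\le1$. There is an event $\mathcal A$ with
$$\mathbb P(\mathcal A^c)\le\frac{2N}\delta\exp(-c\delta^3/\kappa^2)$$
on which $\|H(m)^{-1}\|\le C\delta^{-2}$ for all $|m|\le e^{-\delta}$. Here $c,C$ depend only on $B$.

Moreover, let $r,t\ge1$ and let $P$ be a deterministic orthogonal projection of rank at most $r$. On $\mathcal A$, outside an event of probability at most $e^{-t}$, we have for all $|m|\le e^{-\delta}$
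$$\|PH(m)^{-1}P-P\|\le C'\kappa\sqrt{r+t},$$
$$\Big\|P(H(m)^{-1})^*H(m)^{-1}P-\frac P{1-|m|^2}\Big\|\le C'(\kappa\sqrt{r+t}+\tau').$$
Here $C'$ depends only on $B$ and $\delta$.

Under (1) we have $\kappa^2\ge1/N$. So if $\kappa^2\log N\le c$, then with probability at least $1-N^{-2}$ the spectrum of $X$ lies within $C(\kappa^2\log N)^{1/3}$ of $\mathcal E_\rho$.

The last theorem treats unbounded entries.

**Theorem 3.** Let $X_{xy}=\sigma_{xy}\xi_{xy}$, where $(\sigma_{xy}^2)$ is doubly stochastic and $0\le\sigma_{xy}\le d^{-1/2}$. Let the $\xi_{xy}$ be centered with variance one, and let the pairs $(\xi_{xy},\xi_{yx})$, $x\le y$, be independent. Suppose $\|\mathbb EX^2-\rho\|\to0$, and assume one of the following, uniformly in $x,y,N$.

* **(a)** $\mathbb E\exp(b|\xi_{xy}|^\alpha)\le2$ for some $b>0$ and $0<\alpha\le2$, and $d\gg(\log N)^{2/\alpha}$.
* **(b)** The variables $|\xi_{xy}|^\nu$ are uniformly integrable for some $\nu\ge4$, and $d\gtrsim N^{2/(\nu-2)}$.

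Let $\Theta$ be admissible with fixed parameters and have rank $o(d)$. Then conclusions 1–3 of Theorem 1 hold for every fixed small $\eta>0$. They hold almost surely for large $N$ in case (a), and with probability tending to one in case (b).

In case (b) they also hold almost surely if $\max|X_{xy}|\to0$ almost surely, which is the case under the i.i.d. coupling of [H1].

Section 7 shows in what sense these results are optimal.

### 1.3 Method

We regard $X$ as a multiplication operator on $L^2$ and split it into creation, annihilation and degree-preserving parts. On functions of low degree, $H(m)$ then factorizes up to a small error. This controls the Taylor coefficients of $H(m)^{-1}$ without Hermitization.

The splitting is classical in quantum probability, and the exact factorization for free operators is closely related to Lehner's work [L]. Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW] recently developed Fock space methods for matrix norm inequalities. Lemma 4 and the passage to moments in Section 3 belong to the same circle of ideas. I claim no priority for those two steps, or for the resulting norm bound in the Hermitian case.

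The Taylor coefficients are Chebyshev-type polynomials, as in [FS]. The determinant reduction in Section 5 is that of [T], and Section 6 uses the comparison argument of [BvH].

## 2. Operator estimates

In this section $X$ satisfies (2) and is of type (F2) or (F3). In Sections 2 and 3, constants depend only on $B$.

Write $X=\sum_iZ_i$, where $Z_i$ depends on the $i$-th coordinate of a finite product probability space $\Omega$. In case (F2), $Z_i$ is the part of $X$ in positions $(x,y)$ and $(y,x)$. These parts have disjoint supports and $\|Z_i\|_{\rm HS}\le\kappa$, which implies $v(X)\le\kappa$. So in both cases $v(X)\le\kappa$ and $\|Z_i\|\le\kappa$.

Bounded random matrices act by multiplication on $\mathcal H=L^2(\Omega;\mathbb C^N)$. Let $\mathsf E_i$ be integration over coordinate $i$, and put $Q_i=1-\mathsf E_i$. These are commuting orthogonal projections. Hence $\mathcal H=\bigoplus_S\mathcal H_S$, where $\mathcal H_S$ is the range of $\prod_{i\in S}Q_i\prod_{i\notin S}\mathsf E_i$. We call $|S|$ the degree, write $f_S$ for the component of $f$ in $\mathcal H_S$, and put $\mathcal H_{\le p}=\bigoplus_{|S|\le p}\mathcal H_S$.

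For any sum $X$ of this form, define
$$X^+=\sum_iZ_i\mathsf E_i,\qquad X^-=\sum_i\mathsf E_iZ_i .$$
Since $\mathsf E_iZ_i\mathsf E_i=0$, the first operator raises the degree by one and the second lowers it by one. Put
$$L=X^+,\qquad K=(X^*)^+,\qquad D=\sum_iQ_iZ_iQ_i .$$
Then $K^*=X^-$, $L^*=(X^*)^-$, and
$$X=L+K^*+D. \tag{3}$$
The operator $D$ preserves each $\mathcal H_S$, and
$$\langle g,Df\rangle=\mathbb E\Big\langle g,\sum_{i\in S}Z_if\Big\rangle\qquad(f,g\in\mathcal H_S). \tag{4}$$

**Lemma 4.** Let $X=\sum Z_i$ and $X'=\sum Z_i'$, where $Z_i,Z_i'$ are any bounded centered matrices depending on coordinate $i$. For deterministic $M$, the operator $X^-MX'^+-\mathbb E[XMX']$ has norm at most
$$p\|M\|\Big(2v(X)v(X')+\max_i\|Z_i\|_\infty\|Z_i'\|_\infty\Big)$$
on $\mathcal H_{\le p}$.

*Proof.* In $X^-MX'^+=\sum_{i,j}\mathsf E_iZ_iMZ_j'\mathsf E_j$, the terms with $i=j$ add up to
$$\mathbb E[XMX']-\sum_i\mathbb E[Z_iMZ_i']Q_i .$$
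On $\mathcal H_S$ the last sum has only $|S|$ nonzero terms. This accounts for the second term of the bound.

For $i\ne j$, expand $Z_i=\sum_{\alpha\in I_i}\phi_\alpha A_\alpha$ and $Z_i'=\sum_{\alpha\in I_i}\phi_\alpha A'_\alpha$. Here the matrices are deterministic, and $(\phi_\alpha)_{\alpha\in I_i}$ is a finite orthonormal family of real centered functions of coordinate $i$. By duality,
$$\Big\|\sum_\alpha c_\alpha A_\alpha\Big\|_{\rm HS}\le v(X)|c|$$
for complex vectors $c$, and likewise for $X'$.

Put $a_\alpha f=\mathsf E_i(\phi_\alpha f)$ for $\alpha\in I_i$. Bessel's inequality gives
$$\sum_\alpha\|a_\alpha f\|^2\le\sum_i\|Q_if\|^2\le p\|f\|^2\qquad(f\in\mathcal H_{\le p}). \tag{5}$$
The operators $a_\alpha$ and $a_\beta^*$ commute when they belong to different coordinates. So the terms with $i\ne j$ add up to
$$\operatorname{Cr}(M):=\sum_{i\ne j}\ \sum_{\alpha\in I_i,\,\beta\in I_j}a_\beta^*A_\alpha MA'_\beta a_\alpha .$$

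For vectors $f_\alpha,g_\beta\in\mathbb C^N$, set $F_y=\sum_\alpha f_\alpha(y)A_\alpha$ and $G_x=\sum_\beta\overline{g_\beta(x)}A'_\beta$. Then
$$\begin{aligned}
\Big|\sum_{\alpha,\beta}\langle g_\beta,A_\alpha MA'_\beta f_\alpha\rangle\Big|
&=\Big|\sum_{x,y}(F_yMG_x)_{xy}\Big|\le\|M\|\sum_{x,y}|F_y^*e_x|\,|G_xe_y|\\
&\le\|M\|\Big(\sum_y\|F_y\|_{\rm HS}^2\Big)^{1/2}\Big(\sum_x\|G_x\|_{\rm HS}^2\Big)^{1/2}\\
&\le\|M\|v(X)v(X')\Big(\sum_\alpha|f_\alpha|^2\Big)^{1/2}\Big(\sum_\beta|g_\beta|^2\Big)^{1/2}.
\end{aligned}$$
Apply this to the full sum and to each block $\alpha,\beta\in I_i$. By Cauchy–Schwarz over $i$, the sum restricted to $i\ne j$ obeys twice this bound.

Now apply that bound pointwise on $\Omega$ with $f_\alpha=(a_\alpha f)_S$ and $g_\beta=(a_\beta g)_S$. Integrate, sum over $S$, and use (5). This gives
$$|\langle g,\operatorname{Cr}(M)f\rangle|\le2p\,v(X)v(X')\|M\|\,\|f\|\|g\|\qquad(f,g\in\mathcal H_{\le p}). \tag{6}$$
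Since $\operatorname{Cr}(M)$ preserves the degree, the lemma follows. ∎

The last step is pointwise and treats each $S$ separately. By (4), inequality (6) therefore also holds with $D$ in place of $M$, and with $\max_{|S|\le p}\|\sum_{i\in S}Z_i\|_\infty$ in place of $\|M\|$.

Fix an integer $p\ge1$ with
$$\lambda:=\kappa\sqrt p\le1 .$$
For an operator $W$ that raises the degree by at most $k$, let $[W]_k$ be the norm of its restriction to $\mathcal H_{\le p-k}$. Then $[WW']_{k+k'}\le[W]_k[W']_{k'}$.

By Lemma 4, each of the operators
$$L^*ML-\Phi(M),\qquad K^*MK-\Phi_*(M),\qquad K^*ML-\mathbb E[XMX] \tag{7}$$
has norm at most $3\lambda^2\|M\|$ on $\mathcal H_{\le p}$.

**Lemma 5.**

1. $[L^k]_k,\ [K^{*k}]_k\le Ce^{Ck\lambda}$.
2. If $P$ is a deterministic orthogonal projection of rank at most $p$, then $[PL]_1,\ [K^*P]_1\le2\lambda$.
3. $[D]_1\le\lambda$ and $[K^{*2}DL^2]_5\le C\lambda^2$.

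*Proof.* 1. We have the telescoping identity
$$L^{*k}L^k-\Phi^k(1)=\sum_{l<k}L^{*l}\big(L^*\Phi^{k-1-l}(1)L-\Phi^{k-l}(1)\big)L^l .$$
For a unit vector $f\in\mathcal H_{\le p-k}$, (2) and (7) give
$$\|L^kf\|^2\le B+3B\lambda^2\sum_{l<k}\|L^lf\|^2 .$$
By induction, $\|L^kf\|^2\le B(1+3B\lambda^2)^k$. The same bound holds for $K^k:\mathcal H_{\le p-k}\to\mathcal H_{\le p}$, and hence for its adjoint.

2. The definition of $v$ gives $\|\Phi(P)\|,\|\Phi_*(P)\|\le\kappa^2\operatorname{rank}P\le\lambda^2$. By (7), $L^*PL$ and $K^*PK$ have norm at most $4\lambda^2$ on $\mathcal H_{\le p}$. This bounds $PL$ and $PK$, and hence $K^*P$.

3. In case (F3), (4) shows that $D$ has norm at most $p\kappa^2=\lambda^2$ on $\mathcal H_{\le p}$. Both claims follow.

In case (F2), $\|\sum_{i\in S}Z_i\|_{\rm HS}\le\lambda$ for $|S|\le p$, which gives the first claim. For the second, put $M_3=\sum_i\mathbb EZ_i^3$. We first show that, in norm on $\mathcal H_{\le p}$,
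$$K^*DL=M_3+O(\lambda^2). \tag{8}$$

Let $Z_i'=Z_i^2-\mathbb EZ_i^2$ and $X'=\sum Z'_i$. If $i$ is the pair $\{x,y\}$, then $Z_i^2=X_{xy}X_{yx}\sum_{u\in\{x,y\}}e_ue_u^*$. By (2), the row and column sums of $(\mathbb E|X_{xy}|^2)$ are at most $B$. Hence
$$\mathbb E|\operatorname{Tr}MX'|^2\le2\sum_x|M_{xx}|^2\sum_y\mathbb E|X_{xy}X_{yx}|^2\le B\kappa^2\|M\|_{\rm HS}^2 .$$
So $v(X')\le\sqrt B\kappa$. Also $\|Z_i'\|\le2\kappa^2$.

Expand
$$K^*DL=\sum_{i,l,j}(\mathsf E_iZ_i)(Q_lZ_lQ_l)(Z_j\mathsf E_j)$$
and consider five groups of terms.

* The terms with $l=j$ sum to $X^-X'^+$. By Lemma 4 this is $M_3+O(\lambda^2)$.
* The terms with $l=i$ sum to $X'^-X^+$, which is also $M_3+O(\lambda^2)$.
* The terms with $i=l=j$ have been counted twice. They sum to $\sum_i\mathbb E[Z_i^3]\mathsf E_i=M_3+O(p\kappa^3)$.
* The terms with $i,l,j$ distinct sum to $\operatorname{Cr}(D)$, formed with both families equal to $X$. Indeed, the terms $l=i$ and $l=j$ of $\operatorname{Cr}(D)$ vanish, because $Q_ia_\alpha=0$ and $a_\beta^*Q_j=0$. By (6) this sum has norm at most $2\lambda^3$.
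* The terms with $i=j\ne l$ preserve $\mathcal H_S$. There they act as the compression of $\sum_{l\in S}\Psi_S(Z_l)$, where $\Psi_S$ is the linear map $M\mapsto\sum_{i\notin S}\mathbb E[Z_iMZ_i]$. By Cauchy–Schwarz and the definition of $v$, $\|\Psi_S(e_xe_y^*)\|\le\kappa^2$. Each $Z_l$ has at most two nonzero entries, so this sum has norm at most $p\kappa^3$.

This proves (8).

Cauchy–Schwarz gives $\|M_3\|\le B\kappa$. Since $Z_i^3=X_{xy}X_{yx}Z_i$, every entry of $M_3$ has modulus at most $\kappa^3$. By independence of the pairs,
$$\mathbb E[XMX]_{xy}=\mathbf 1_{x=y}\sum_u\mathbb E[X_{xu}X_{ux}]M_{uu}+\mathbf 1_{x\ne y}\mathbb E[X_{xy}^2]M_{yx}.$$
The Schur test therefore gives $\|\mathbb E[XM_3X]\|\le2B\kappa^3$. By (7), $K^*M_3L=O(\lambda^2)$. Multiplying (8) by $K^*$ on the left and by $L$ on the right finishes the proof. ∎

## 3. Moments of the Taylor coefficients

Define random matrices $U_k$ by the formal series $H(m)^{-1}=\sum_{k\ge0}m^kU_k$. Equivalently,
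$$U_{-1}=0,\qquad U_0=1,\qquad U_{k+1}=XU_k-\Gamma U_{k-1}.$$
For a deterministic orthogonal projection $P$, put $F_{jk}=PU_j^*U_kP-\mathbf 1_{j=k}P$.

**Proposition 6.** Let $X$ be $\kappa$-flat and satisfy (2). There is $C_0=C_0(B)\ge1$ such that, for all integers $k,q\ge1$ with $\lambda=\kappa\sqrt{3kq}\le1$,
$$(\mathbb E\|U_k\|^{2q})^{1/2q}\le N^{1/2q}\,C_0k\,e^{C_0k\lambda}. \tag{9}$$
If also $0\le j\le k$ and $\operatorname{rank}P\le q$, then
$$(\mathbb E\|F_{jk}\|^{2q})^{1/2q}\le C_0(\lambda+j\tau')k^3e^{C_0k\lambda}. \tag{10}$$

*Proof.* Assume first (F2) or (F3), and use Section 2 with $p=3kq$.

*Step 1: factorization.* Put $V=K^*L-\Gamma$, so that $[V]_2\le3\lambda^2$ by (7). By (3),
$$H(m)=(1-mK^*)(1-mL)-mD-m^2V .$$
As formal series, this reads $H(m)=(1-mK^*)(1-T(m))(1-mL)$, where $T(m)=\sum_{l\ge1}m^lT_l$ and
$$T_l=\sum_{a+b=l-1}K^{*a}DL^b+\sum_{a+b=l-2}K^{*a}VL^b .$$
All but at most four terms of the first sum contain the factor $K^{*2}DL^2$. Lemma 5 gives
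$$[T_l]_l\le C(\lambda+l\lambda^2)e^{Cl\lambda}\le C_1\lambda e^{C_1l\lambda}.$$
Write $(1-T(m))^{-1}=\sum_lm^l\Sigma_l$, with $\Sigma_0=1$. Summing over the compositions of $l\ge1$,
$$[\Sigma_l]_l\le e^{C_1l\lambda}\sum_{n=1}^l\binom{l-1}{n-1}(C_1\lambda)^n\le C_1\lambda e^{2C_1l\lambda}.$$
Inverting the factorization gives
$$U_k=\sum_{a+l+b=k}L^a\Sigma_lK^{*b}.$$
There are $k+1$ terms with $l=0$ and at most $k^2$ others. After multiplication by $P$ on the right, every term except $L^kP$ contains $K^*P$ or some $\Sigma_l$ with $l\ge1$. Using $1+k\lambda\le e^{k\lambda}$, we obtain
$$[U_k]_k\le Cke^{Ck\lambda},\qquad[U_kP-L^kP]_k\le Ck^2\lambda e^{Ck\lambda}. \tag{11}$$
The same bounds hold for $U_j$ with $j\le k$.

*Step 2: the form of $F_{jk}$.* Let $f,g\in\mathcal H_{\le2kq}$ be unit vectors. By (11),
$$\langle U_jPg,U_kPf\rangle=\langle L^jPg,L^kPf\rangle+O(k^3\lambda e^{Ck\lambda}).$$
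By (7), $L^*L-1$ has norm at most $\tau'+3\lambda^2$ on $\mathcal H_{\le p}$. Removing one factor $L$ from each side $j$ times gives
$$\langle L^jPg,L^kPf\rangle=\langle g,PL^{k-j}Pf\rangle+O\big(j(\tau'+\lambda^2)e^{Ck\lambda}\big).$$
The main term is $\langle g,Pf\rangle$ if $j=k$. If $j<k$, it is $O(\lambda e^{Ck\lambda})$ by Lemma 5. Hence
$$|\langle g,F_{jk}f\rangle|\le C(\lambda+j\tau')k^3e^{Ck\lambda}. \tag{12}$$

*Step 3: moments.* Let $F$ be $U_k$ or $F_{jk}$, and let $\beta$ be the norm of its compression to $\mathcal H_{\le2kq}$. Let $W=\cdots FF^*F$ be the alternating product with $q$ factors, so that $W^*W=(F^*F)^q$.

Each factor raises the degree by at most $2k$. So for a constant unit vector $e$, the vector $We$ is unchanged if every factor is compressed. Thus $\mathbb E|We|^2\le\beta^{2q}$. For any deterministic orthonormal basis,
$$\mathbb E\|F\|^{2q}\le\mathbb E\operatorname{Tr}(F^*F)^q=\sum_e\mathbb E|We|^2 .$$
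For $F=U_k$ there are $N$ terms, and (11) gives (9). For $F=F_{jk}$ only a basis of $\operatorname{ran}P$ contributes. Since $q^{1/2q}\le2$, (12) gives (10).

*Step 4: the Gaussian case.* Write $X=\sum_sg_sA_s$ with independent real standard Gaussians $g_s$. Replace each $g_s$ by $n^{-1/2}$ times a sum of $n$ independent signs. This preserves $v,\Phi,\Phi_*,\Gamma$ and $\tau'$. For large $n$ the new matrix is of type (F3) with the same $\kappa$. It converges in law to $X$, so (9) and (10) follow from Fatou's lemma. ∎

## 4. Proof of Theorem 2

**Invertibility.** Let $n=\lfloor\delta^2/(192C_0^2\kappa^2)\rfloor$. We may assume $n\delta\ge C_2\log(2/\delta)$ for a large constant $C_2$. Otherwise, for small $c$, the asserted bound on $\mathbb P(\mathcal A^c)$ exceeds one.

For $1\le k\le n$, take $q=\lfloor n/k\rfloor$. Then $C_0\lambda\le\delta/8$ and $2kq\ge n$. By (9) and Markov's inequality,
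$$\mathbb P\big(\|U_k\|>C_0ke^{k\delta/4}\big)\le Ne^{-n\delta/8}.$$
Let $\mathcal A$ be the event that $\|U_k\|\le C_0ke^{k\delta/4}$ for all $1\le k\le n$. Then
$$\mathbb P(\mathcal A^c)\le nNe^{-n\delta/8}\le N\delta^{-1}e^{-n\delta/16},$$
which is a bound of the required form.

By induction, for $k\ge1$,
$$\mathsf C:=\begin{pmatrix}X&-\Gamma\\1&0\end{pmatrix}\quad\text{satisfies}\quad\mathsf C^k=\begin{pmatrix}U_k&-U_{k-1}\Gamma\\U_{k-1}&-U_{k-2}\Gamma\end{pmatrix}.$$
Cauchy–Schwarz gives $\|\Gamma\|\le B$. So on $\mathcal A$ we have $\|\mathsf C^k\|\le C(k+1)e^{k\delta/4}$ for $0\le k\le n$. For large $C_2$ this implies $\|\mathsf C^n\|\le e^{n\delta/2}$. Submultiplicativity now gives
$$\|U_k\|\le C(k+1)e^{k\delta/2}\qquad\text{for all }k\ge0. \tag{13}$$
Thus for $|m|\le e^{-\delta}$ the series $\sum m^kU_k$ converges. Its sum inverts $H(m)$ and has norm at most $C\delta^{-2}$.

**The compressed estimates.** Constants may now depend on $\delta$. Put $\eta_0=\kappa\sqrt{r+t}$. We may assume that $\eta_0$ is small, since otherwise the bound just proved suffices.

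Let $k_0=\lceil4\delta^{-1}\log(1/\eta_0)\rceil$. By (13), on $\mathcal A$,
$$\Big\|H(m)^{-1}-\sum_{k\le k_0}m^kU_k\Big\|\le C\eta_0\qquad(|m|\le e^{-\delta}).$$
Note that $F_{00}=0$ and $F_{kj}=F_{jk}^*$. The two quantities to be estimated are therefore at most $\Xi_1+C\eta_0$ and $2\Xi_2+C\eta_0$, where
$$\Xi_1=\sum_{k\le k_0}e^{-\delta k}\|F_{0k}\|,\qquad\Xi_2=\sum_{j\le k\le k_0}e^{-\delta(j+k)}\|F_{jk}\| .$$

Take $q=\lceil r+t\rceil$. For $k\le k_0$ we have $\lambda\le\eta_0\sqrt{6k}\le\delta/(2C_0)$, because $\eta_0$ is small. By (10) and Minkowski's inequality,
$$\|\Xi_1\|_{L^{2q}}\le C\eta_0,\qquad\|\Xi_2\|_{L^{2q}}\le C(\eta_0+\tau').$$
Each variable exceeds $e$ times its bound with probability at most $e^{-2q}$. Since $2e^{-2q}\le e^{-t}$, the theorem follows. ∎

## 5. Proof of Theorem 1

Apply Theorem 2 with $\delta=\min\{1,\frac12\log(1+\varepsilon/2)\}$ and with the projection $P$ of part 3, whose rank is at most $2r$. Since $\kappa^2\log N\le c$ and $\kappa^2t\le c^2$, we have $\mathbb P(\mathcal A^c)\le e^{-t}$ for small $c$.

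With $m=1/w$, put
$$G(w)=w(J(w)-X)^{-1}=\big(H(m)+m^2(\rho-\Gamma)\big)^{-1}.$$
Since $\tau\le c$, a Neumann series shows that on $\mathcal A$ this inverse exists for $|w|\ge e^\delta$ and is within $C\tau$ of $H(m)^{-1}$. So with probability at least $1-2e^{-t}$, for all $|w|\ge e^\delta$,
$$\|G\|\le C,\quad\|PGP-P\|\le C\eta,\quad\Big\|PG^*GP-\frac P{1-|w|^{-2}}\Big\|\le C(\eta+\tau'). \tag{14}$$
The rest of the proof is deterministic and uses only (14).

**Part 1.** A point outside $\mathcal E_{\rho,\varepsilon}$ equals $J(w)$ for some $|w|>1+\varepsilon/2$. By (14) it is not an eigenvalue of $X$.

**Part 2.** Put $\Delta(w)=(PG(w)P-P)\Theta$, so that $\|\Delta(w)\|\le C_3\eta$. Since $\Theta=P\Theta P$,
$$\det(J(w)-X-\Theta)=w^{-N}\det(J(w)-X)\,\det(w-\Theta-\Delta(w)).$$
Let $\mathcal D=\{|w|>1:J(w)\notin\mathcal E_{\rho,2\varepsilon}\}$. As $J$ is conformal, the outliers correspond, with multiplicity, to the zeros of the last determinant in $\mathcal D$.

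Let $\gamma=(2C_3\Lambda\eta)^{1/h}$, which is at most $\min(1,\varepsilon/2)$ for small $c$. Let $O$ be the union of the open discs of radius $\gamma$ about $\theta_1,\dots,\theta_j$. Since $J$ is $2$-Lipschitz, $\overline O\subset\mathcal D$, and every other eigenvalue of $\Theta$ is at distance at least $\varepsilon/2$ from $\mathcal D$. By admissibility,
$$\|(w-\Theta)^{-1}\|\,\|\Delta(w)\|\le\Lambda\gamma^{-h}C_3\eta=\tfrac12\qquad(w\in\mathcal D\setminus O).$$
Hence for $0\le s\le1$ the function $\det(w-\Theta-s\Delta(w))$ has no zero in $\mathcal D\setminus O$. By the argument principle, its number of zeros in each component of $O$ does not depend on $s$. Each component has diameter at most $2j'\gamma$. Comparing $s=0$ with $s=1$ and applying $J$ proves part 2.

**Part 3.** Put $y=\Theta x$. Then $y=Py=\Theta Px$ and $|y|\le\Lambda$. The eigenvalue equation reads $wx=G(w)y$. Therefore
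$$(w-\Theta)Px=(PGP-P)y=O(\eta).$$
Also, by (14),
$$|w|^2|Px|^2=|y|^2+O(\eta),\qquad|w|^2=|Gy|^2=\frac{|y|^2}{1-|w|^{-2}}+O(\eta+\tau').$$
Eliminating $|y|^2$ proves part 3. ∎

## 6. Proof of Theorem 3

Let $\psi(s)=\frac b2s^{\alpha/2}$ in case (a), and $\psi(s)=(\frac\nu2-1)\log(1+s)$ in case (b). In both cases $\psi$ is increasing and concave, $\psi(0)=0$, and $d\gg\log N$. Moreover
$$u(\ell):=\sup_{x,y,N}\mathbb E\big[|\xi_{xy}|^2e^{\psi(|\xi_{xy}|^2)}\mathbf 1_{|\xi_{xy}|>\ell}\big]\to0\qquad(\ell\to\infty).$$
For fixed $a>0$ we have $\psi(a^2d)\ge\log N-O_a(1)$. In case (a), we even have $\psi(a^2d)\gg\log N$.

Fix a large $\ell$ and a small $a$, and write $u=u(\ell)$. For large $N$, the inequality $|X_{xy}|>a$ implies $|\xi_{xy}|>a\sqrt d>\ell$. Split $X=Y^0+Y^1+Y^2$ entrywise as follows:

* $Y^0$ keeps the entries with $|\xi_{xy}|\le\ell$;
* $Y^2$ keeps the entries with $|X_{xy}|>a$;
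* $Y^1$ keeps the rest.

**The bounded part.** The matrix $\tilde X=Y^0-\mathbb EY^0$ is of type (F2) with $\kappa=4\ell/\sqrt d$. The matrices $\mathbb E\tilde X\tilde X^*$ and $\mathbb E\tilde X^*\tilde X$ are diagonal and at most $1$, so (2) holds with $B=1$. The entries of $X-\tilde X$ have variance at most $u\sigma_{xy}^2$. By Cauchy–Schwarz, the parameters $\tau,\tau'$ of $\tilde X$ are at most $2\sqrt u+o(1)$.

**The large part.** By Markov's inequality and the Schur test,
$$\mathbb P(Y^2\ne0)\le a^{-2}Ne^{-\psi(a^2d)}u(a\sqrt d)\to0,\qquad\|\mathbb EY^2\|\le a^{-1}u(a\sqrt d)\to0 .$$
In case (a) these probabilities are summable in $N$.

**The middle part.** We claim that for large $N$, with an absolute constant $C$,
$$\mathbb P\big(\|Y^1-\mathbb EY^1\|>C(\sqrt u+a)\big)\le N^{-2}. \tag{15}$$
Put $\beta^2=2a^2/\log N$. If $|X_{xy}|\le a$, concavity gives
$$\psi(|\xi_{xy}|^2)\ge\psi(d|X_{xy}|^2)\ge a^{-2}|X_{xy}|^2\psi(a^2d)\ge|X_{xy}|^2/\beta^2 .$$
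Consequently, for all $k\ge1$ and large $N$,
$$\mathbb E|Y^1_{xy}|^{2k}\le u\sigma_{xy}^2\,(k-1)!\,\beta^{2k-2},\qquad u\sigma_{xy}^2\le\beta^2. \tag{16}$$

The upper triangular and strictly lower triangular parts of $Y^1$ each have independent entries, and we treat them separately. By symmetrization, at the cost of a factor $2$ in every $L^{2n}$ norm, we may replace centering by multiplication of the entries by independent signs. Let $\mathsf Y$ be the $2N\times2N$ Hermitian dilation of the resulting matrix.

In $\mathbb E\operatorname{Tr}\mathsf Y^{2n}$, a closed walk contributes only if it crosses each of its edges $e$ an even number $2k_e$ of times. Group these walks by shape, that is, up to relabelling of vertices. A shape has $s\le n+1$ vertices. Apply (16), bounding $u\sigma_{xy}^2$ by $\beta^2$ on the edges outside a spanning tree, and sum over the labels along the tree. The shape contributes at most
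$$2N\beta^{2n}(u/\beta^2)^{s-1}\prod_e(k_e-1)! .$$

Let $\mathsf G$ be a real symmetric matrix of size $M=\lceil u/\beta^2\rceil+n$ with independent standard Gaussian entries on and above the diagonal. The contribution of the same shape to $\mathbb E\operatorname{Tr}\mathsf G^{2n}$ is
$$M(M-1)\cdots(M-s+1)\prod_e(2k_e-1)!!\ \ge\ M(u/\beta^2)^{s-1}\prod_e(k_e-1)! .$$
The standard bound $\mathbb E\|\mathsf G\|^{2n}\le(CM)^n$ for $n\le M$ now gives
$$\mathbb E\operatorname{Tr}\mathsf Y^{2n}\le2N(C\beta^2M)^n .$$
Take $n=\lceil\log N\rceil$, so that $\beta^2M\le u+6a^2$. Markov's inequality proves (15).

**Conclusion.** Outside the exceptional events above, $\|X-\tilde X\|\le C(\sqrt u+a)+o(1)$. Apply (14) to $\tilde X$ with $t=2\log N$, noting that $\kappa^2(r+t)\to0$. By the resolvent identity, (14) then holds for $X$ with errors $C(\sqrt u+a)+o(1)$.

Given $\eta$, choose $\ell$ and $a$ so that these errors are eventually below $\eta$. The deterministic argument of Section 5 then applies. All exceptional probabilities are summable, except possibly $\mathbb P(Y^2\ne0)$ in case (b). If $\max|X_{xy}|\to0$ almost surely, that event also occurs only finitely often. ∎

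## 7. Optimality

**Sparsity.** Let $X$ be a direct sum of $N/d$ independent normalized complex Ginibre matrices of size $d$. Then (1) holds with $\rho=0$, and $\kappa^2=1/d$. By Kostlan's theorem [K], the squared moduli of the eigenvalues of a block are distributed as independent variables $\mathrm{Gamma}(k)/d$, $1\le k\le d$. So a block has squared spectral radius above $1+\varepsilon$ with probability at least $c_\varepsilon e^{-\varepsilon^2d}$.

If $d\le A\log N$ and $A\varepsilon^2<1$, some block does so with probability tending to one. Thus absence of outliers for every $\varepsilon$ fails in general under $\kappa^2\log N=O(1)$. The degree conditions in Theorem 3 match those shown in [GHLZ] to be sharp already for Hermitian matrices.

**Rate and tail.** The bound $\sqrt{t/d}$ is attained on every graph. Let $X$ have independent $\mathcal N(0,1/d)$ entries on the edges of a loopless $d$-regular digraph with $d\ge C\log N$. Fix an edge $(x,y)$ and take $\Theta=2(e_x+e_y)(e_x+e_y)^*$, whose nonzero eigenvalue is $4$.

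Let $a=s/\sqrt d\le1$, with $s$ larger than a suitable constant. The matrix $\Theta+ae_xe_y^*$ is admissible with $h=1$, uniformly in $a$, and has the eigenvalue $2+\sqrt{4+2a}\ge4+a/3$. By Theorem 1 with $t=2$, the matrix $X+ae_xe_y^*+\Theta$ has an eigenvalue of modulus at least $4+a/4$ with probability at least $1/2$.

The density of the law of $X+ae_xe_y^*$ with respect to that of $X$ has second moment $e^{s^2}$. By Cauchy–Schwarz,
$$\mathbb P\Big(X+\Theta\text{ has an eigenvalue of modulus}\ge4+\frac s{4\sqrt d}\Big)\ge\tfrac14e^{-s^2}.$$
This matches Theorem 1 up to constants.

For $\Theta=4(e_xe_x^*+e_ye_y^*)+e_ye_x^*$, the shifted eigenvalues are $4\pm\sqrt a$. The same argument then shows that the power $\eta^{1/2}$ is needed when $h=2$.

**Rank.** In the Ginibre example, let $\Theta$ be $4$ times the projection onto one block, so that $r\kappa^2=1$. By the circular law, the outliers fill the unit disc centered at $4$. So convergence of the outliers fails in general under $r\kappa^2=O(1)$.

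**Distance to the ellipse.** For Hermitian $X$ satisfying (1), Theorem 2 gives $\|X\|\le2\cosh\delta$ on $\mathcal A$. This is the Tracy–Widom scale, obtained for independent entries in [BrvH2]. A power of $\delta$ smaller than $3$ in the exponent would contradict the Tracy–Widom law for the GUE. So the exponent is optimal as a statement uniform in $\rho$.

I do not claim that this exponent is optimal for fixed $|\rho|<1$. For independent entries, [H2] gives the width $d^{-1/2}\log N$, which is smaller for large $d$. Nor do I claim that the bound on $\|Z_i\|$ in (F3) is optimal.
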